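\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=4cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OK}{\mathcal{O}_{K}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\PF}{\mathrm{PF}^{+,\times}}
\newcommand{\PP}{\mathrm{PP}^{+,\times}}
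\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\cyc}{\mathrm{cyc}}

\title{Prime fields with the standard additive character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Hrushovski's conjecture on the asymptotic theory, in continuous logic, of the prime fields with the character $x\mapsto\exp(2\pi ix/p)$. We show that Bouniakowsky's conjecture implies it, also in the presence of a multiplicative character of large order, and hence implies that this theory is decidable. The unconditional statement remains open. Towards it we prove, without any hypothesis, that the normalised roots modulo primes of an irreducible polynomial of any degree $n\geq2$ accumulate at $\gg q^{1/(n-1)}$ fractions of denominator $q$, for every prime $q$. In particular their limit set has lower box dimension greater than $\frac12$.
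\end{abstract}

\maketitle

\section{Introduction}\label{sectionintro}
Ax's description of the theory of finite fields \cite{Ax} has a geometric half and an arithmetic half. Weil's work on curves reduces every sentence to a statement about the algebraic numbers in a model, and \v{C}ebotarev's theorem determines which of these statements occur. Building on work of Kowalski \cite{Kowalski}, Hrushovski \cite{Hrushovski} carried out both halves for finite fields with an additive character, regarded as a predicate in continuous logic. Ludwig \cite{Ludwig} added a multiplicative character and obtained a decidable simple theory $\PF$.

In these results the additive character is arbitrary, or the degree of the field over its prime field is allowed to grow. The most familiar case is left out: \textit{What is the asymptotic theory of the prime fields $\F_p$ with the standard character $\Psi_p(x)=\exp(2\pi ix/p)$?} Here the geometric half is unchanged, but the arithmetic half is open. The values of $\Psi_p$ at rational numbers satisfy constraints coming from $p$ modulo $N$. Hrushovski \cite[Section 5]{Hrushovski} proposed an axiomatisation expressing that there are no others. The problem is raised again, in the presence of a multiplicative character, in \cite[Section 5]{Ludwig}.

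The question concerns roots of congruences. For an irreducible $f\in\Z[T]$ of degree $n\geq2$, let $\Omega(f)\subseteq\R/\Z$ be the set of limit points of $\nu/p$, where $f(\nu)\equiv0\pmod p$ and $p\to\infty$ through primes. The simplest case of Hrushovski's conjecture says that $\Omega(f)=\R/\Z$. For $n=2$ the roots even equidistribute, by Duke, Friedlander and Iwaniec \cite{DFI} and T\'oth \cite{Toth}. For general $n$, equidistribution is known when the modulus runs over all integers (Hooley \cite{Hooley}, see also \cite{KS}), and Kitaoka \cite{Kitaoka} has made precise conjectures for primes. The classical theorem of Chebyshev and Nagell \cite{Nagell} on large prime factors of $f(t)$ gives $0\in\Omega(f)$, and Foo \cite{Foo} proved that Bouniakowsky's conjecture implies $\Omega(f)=\R/\Z$. The model-theoretic problem asks for more than Foo's statement. One has to prescribe the character on a whole number field at once, together with the Frobenius element in a larger field.

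We do not settle Hrushovski's conjecture unconditionally. We deduce all of it from Bouniakowsky's conjecture, and we prove an unconditional part of it in every degree.\\

\textbf{Presentation of main results.} Let $\PP$ be $\PF$ together with the constraints at rational arguments (Definition \ref{defpp}). By the \textit{standard limit theory} we mean the common theory of the nonprincipal ultraproducts of structures $(\F_p,\Psi_p,\chi_p)$ in which the multiplicative character has infinite order.

\begin{theoremintro}[See Theorem \ref{theoremdecidable} and Corollary \ref{corollarylimit}]\label{introconditional}
The theory $\PP$ is decidable. If Bouniakowsky's conjecture holds, then $\PP$ is the standard limit theory.
\end{theoremintro}

The same holds without the multiplicative character, which is Hrushovski's original problem. The arithmetic content is Theorem \ref{theoremjoint}. Given a number field $K=\Q(\theta)$, we look for prime ideals dividing $x-\theta y$, with $y$ fixed and $x$ large. Using prime values of such a norm form is the idea of \cite{Foo}. What we add is that successive $q$-adic digits of $x$ control the character at the successive powers of $\theta$, while Artin reciprocity controls the Frobenius element.

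Our second result has no hypothesis.

\begin{theoremintro}[See Theorem \ref{theoremlimitpoints}]\label{introunconditional}
Let $f\in\Z[T]$ be irreducible of degree $n\geq2$. For every $q\geq1$ the set $\Omega(f)$ contains a fraction of exact denominator $q$. There is $c_f>0$ such that for every prime $q$ it contains at least
\[c_f\,q^{1/(n-1)}\]
such fractions. Its lower box dimension is at least $\frac{n}{2n-2}$.
\end{theoremintro}

The first assertion needs only Chebyshev's method. The quantitative one also uses a recent theorem of Lee \cite{Lee} on large smooth divisors of polynomial values (see also Hu \cite{Hu}). We are not aware of an earlier lower bound for the size of $\Omega(f)$ that holds in all degrees. As a consequence, Hrushovski's prediction for split primes is correct for typical tuples.

\begin{theoremintro}[See Corollary \ref{corollarytypical}]\label{introtypical}
Let $K\neq\Q$ be a number field and $U$ a non-empty open subset of the $k$-dimensional torus. For a set of tuples $(\alpha_1,\dots,\alpha_k)\in\OK^k$ of density one, there are infinitely many primes $\fp$ of degree one at which the values of the standard character at $\alpha_1,\dots,\alpha_k$ form a point of $U$.
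\end{theoremintro}

\subsection*{Structure of the article}
Section \ref{sectionprelim} collects the results that we quote. In Section \ref{sectionaxioms} we define $\PP$, describe its completions and prove that it is decidable. Section \ref{sectionlimit} completes the proof of Theorem \ref{introconditional}. Section \ref{sectionpoints}, which uses no model theory, contains the proofs of Theorems \ref{introunconditional} and \ref{introtypical}. In Section \ref{sectionremarks} we say where the unconditional argument stops.

\section{Preliminaries}\label{sectionprelim}

\begin{notation}
We write $e(x)=\exp(2\pi ix)$, $S^1$ for the unit circle, $\T^k=(S^1)^k$, and $\mu_N$ for the group of $N$-th roots of unity. In a fraction $a\bar b/m$, the symbol $\bar b$ denotes an inverse of $b$ modulo $m$. The cyclotomic character is $\cyc:\Gal(\bar\Q/\Q)\to\hat\Z^\times$.
\end{notation}

\subsection{Pseudofinite fields with characters}
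We use the language of \cite{Ludwig}: the ring language with discrete equality, an $S^1$-valued predicate $\Psi$, and an $(S^1\cup\{0\})$-valued predicate $\chi$. The theory $\PF$ has a recursive set of axioms. Its models are pseudofinite fields of characteristic $0$ with an additive character $\Psi$ and a multiplicative character $\chi$. The \textit{absolute part} of a model $F$ is $F\cap\bar\Q$ with the restrictions of the two characters.

\begin{fact}[{\cite[Theorem A, Corollary 4.11 and the last remark of Section 5]{Ludwig}}]\label{factludwig}\leavevmode
\begin{enumerate}[(1)]
\item A characteristic $0$ ultraproduct of finite fields with non-trivial additive and multiplicative characters is a model of $\PF$, provided that its multiplicative character has infinite order.
\item Two models of $\PF$ with isomorphic absolute parts are elementarily equivalent.
\item For any $\sigma\in\Gal(\bar\Q/\Q)$, the field $\Fix(\sigma)$ with any additive and any multiplicative character is the absolute part of a model of $\PF$.
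\end{enumerate}
\end{fact}

Following \cite{Hrushovski}, a theory is \textit{decidable} if, from a real-valued sentence $\phi$ and a rational $\epsilon>0$, one can compute a finite set within Hausdorff distance $\epsilon$ of the set of values of $\phi$ in its models. By the completeness theorem for continuous logic \cite{BP}, the strict inequalities between sentences that hold in all models of a recursively axiomatised theory can be recursively enumerated.

\subsection{Primes in number fields}
Let $K$ be a number field and $\fp$ a prime of $K$ of degree one, so that $\OK/\fp=\F_p$. For $\fp$-integral $\alpha\in K$ we put $\Psi_\fp(\alpha)=\Psi_p(\alpha\bmod\fp)$. If $L/K$ is abelian, $(\mathfrak a,L/K)$ denotes the Artin symbol.

\begin{fact}[{\v{C}ebotarev, Artin; see \cite[Chapters VI and VII]{Neukirch}}]\label{factartin}
Let $L/K$ be a finite abelian extension. Every element of $\Gal(L/K)$ is the Artin symbol of infinitely many primes of degree one. There is an integer $M_0\geq1$ such that $((\xi),L/K)=1$ for all totally positive $\xi\in1+M_0\OK$.
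\end{fact}

\begin{conjecture}[Bouniakowsky]\label{conjbou}
Let $P\in\Z[T]$ be irreducible over $\Q$ with positive leading coefficient, and suppose that no prime divides all its values. Then $P(t)$ is prime for infinitely many positive integers $t$.
\end{conjecture}

\subsection{Prime factors of polynomial values}
Let $H\in\Z[T]$ be irreducible over $\Q$ of degree $n\geq2$, and let $\rho_H(m)$ be its number of roots modulo $m$. Given $C\geq1$ and $X$, we write $s(t)$ for the largest positive divisor of $H(t)$ all of whose prime factors are at most $CX$.

\begin{fact}[{Chebyshev, Nagell \cite{Nagell}; see also \cite[Section 4]{Lee}}]\label{factchebyshev}
We have $\rho_H(p^j)\ll_H1$ and $\sum_{p\leq z}\rho_H(p)/p=\log\log z+O_H(1)$. Moreover
\[\sum_{X<t\leq2X}\log s(t)=X\log X+O_{H,C}(X).\]
\end{fact}

\begin{fact}[Lee \cite{Lee}]\label{factlee}
There are $c_n,\delta_n>0$, depending only on $n$, with the following property. For all sufficiently large $X$, at least $c_nX$ integers $t\in(X,2X]$ are such that $H(t)$ has a divisor $m\geq X^{1+\delta_n}$ with no prime factor exceeding $X$.
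\end{fact}

Indeed, \cite[Proposition 2.1]{Lee} counts asymptotically the pairs $(t,m)$ for a family of such divisors $m$, with a main term $X$ times a positive constant depending only on $n$. Each $t$ occurs $O_n(1)$ times, as noted in the proof of \cite[Theorem 1.1]{Lee}.

\begin{fact}[{Upper bound sieve; see \cite[Theorem 2.2]{HR}}]\label{factsieve}
Let $2\leq z\leq N^{1/2}$, and for each prime $p\leq z$ choose $\omega(p)\leq\min(n,p/2)$ residue classes modulo $p$. The number of integers in an interval of length $N$ that avoid all these classes is $\ll_nN\prod_{p\leq z}(1-\omega(p)/p)$.
\end{fact}

\section{Axiomatisation}\label{sectionaxioms}
All our computations of the standard character rest on the following identity.

\begin{lemma}\label{lemmareciprocity}
Let $p$ be a prime, $y\geq1$ an integer prime to $p$, and $x\in\Z$. Then
\[\Psi_p(x/y)=e\Big(-\frac{x\bar p}{y}+\frac{x}{py}\Big).\]
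\end{lemma}
\begin{proof}
If $y\bar y\equiv1\pmod p$ and $p\bar p\equiv1\pmod y$, then $y\bar y+p\bar p\equiv1\pmod{py}$. Multiply by $x/(py)$.
\end{proof}

Taking $x=1$ leads to the constraints of \cite[Section 5]{Hrushovski}, which we use in the following form.

\begin{definition}\label{defpp}
The theory $\PP$ consists of $\PF$ and, for each $N\geq1$, the axiom
\begin{itemize}
\item[$(\mathrm{SP}_N)$] for some $k\in(\Z/N\Z)^\times$ we have $\Psi(1/N)=e(-k/N)$, and $F\cap\Q(\mu_N)$ is the fixed field of the automorphism $\zeta\mapsto\zeta^k$.
\end{itemize}
\end{definition}

Each $(\mathrm{SP}_N)$ is a finite disjunction of closed conditions, so $\PP$ is a recursively axiomatised continuous theory.

\begin{lemma}\label{lemmaultraproduct}
Every nonprincipal ultraproduct of structures $(\F_p,\Psi_p,\chi_p)$ whose multiplicative character has infinite order is a model of $\PP$.
\end{lemma}
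\begin{proof}
It is a model of $\PF$ by Fact \ref{factludwig}(1). Fix $N$, and let $k$ be the class such that $kp\equiv1\pmod N$ for almost all $p$. Lemma \ref{lemmareciprocity} gives $\Psi(1/N)=e(-k/N)$. The field $F\cap\Q(\mu_N)$ is the fixed field of $\zeta\mapsto\zeta^p$, and therefore of its inverse $\zeta\mapsto\zeta^k$.
\end{proof}

\begin{definition}
A \textit{standard triple} $(\sigma,\psi,\chi)$ consists of $\sigma\in\Gal(\bar\Q/\Q)$, a multiplicative character $\chi$ of $\Fix(\sigma)$, and an additive character $\psi$ of $\Fix(\sigma)$ such that $\psi(1/N)=e(-\cyc(\sigma)^{-1}/N)$ for all $N\geq1$.
\end{definition}

\begin{lemma}\label{lemmatriples}
The absolute parts of the models of $\PP$ are, up to isomorphism, exactly the structures $(\Fix(\sigma),\psi,\chi)$ given by standard triples.
\end{lemma}
\begin{proof}
A standard triple gives the absolute part of a model of $\PF$ by Fact \ref{factludwig}(3). That model satisfies $(\mathrm{SP}_N)$ with $k=\cyc(\sigma)^{-1}$.

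Conversely, let $F\models\PP$. As $\Gal(F)$ is procyclic, $F\cap\bar\Q=\Fix(\sigma_0)$ for some $\sigma_0$. Since $\Psi(1/MN)^M=\Psi(1/N)$, the classes $k$ in the axioms $(\mathrm{SP}_N)$ are compatible and define some $k\in\hat\Z^\times$. The elements $k$ and $\cyc(\sigma_0)$ have the same fixed field in $\Q^{\mathrm{ab}}$, so they generate the same procyclic group $G$. Write $k^{-1}=\cyc(\sigma_0)^m$ with $m\in\hat\Z$. If the $\ell$-part of $G$ is non-trivial, then the $\ell$-component of $m$ is a unit. If it is trivial, we may replace that component by $1$. So we can take $m\in\hat\Z^\times$. Then $\sigma=\sigma_0^m$ has the same fixed field as $\sigma_0$, and $\cyc(\sigma)=k^{-1}$.
\end{proof}

The next proof follows the pattern of \cite[3.14]{Hrushovski}.

\begin{theorem}\label{theoremdecidable}
The theory $\PP$ is decidable.
\end{theorem}
\begin{proof}
By a \textit{datum} $\Theta$ we mean the following:
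\begin{itemize}
\item a finite Galois extension $L/\Q$ containing $\mu_N$, and $\sigma\in\Gal(L/\Q)$, with fixed field $K$;
\item elements $\alpha_j\in K$ that together with $1$ are linearly independent over $\Q$;
\item a generator $\beta_0$ of the roots of unity of $K$, and multiplicatively independent $\beta_1,\dots,\beta_l\in K^\times$;
\item roots of unity $z_j$ and $w_j$, where the order of $w_0$ divides that of $\beta_0$, and a rational $\delta_\Theta\in(0,1)$.
\end{itemize}
Data can be enumerated recursively, because multiplicative independence of algebraic numbers is decidable \cite{Masser}. Let $d_\Theta$ be the sentence whose value in $F$ is $2$ if $F\cap L\not\cong K$, and is otherwise the minimum, over the isomorphisms $\iota:K\to F\cap L$, of the largest of the numbers
\[|\Psi(1/N)-e(-\cyc(\sigma)^{-1}/N)|,\qquad|\Psi(\iota\alpha_j)-z_j|,\qquad|\chi(\iota\beta_j)-w_j|.\]
The isomorphisms $\iota$ correspond to the roots in $F$ of the minimal polynomial of a generator of $K$, so $d_\Theta$ can be written down effectively.

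Every datum extends to a standard triple: extend $\sigma$ to $\bar\Q$, and extend the prescribed characters using the divisibility of $S^1$. By Lemma \ref{lemmatriples}, $d_\Theta=0$ therefore holds in some model of $\PP$.

Fix $\phi$ and $\epsilon$. We claim that for each $F\models\PP$ there are a datum $\Theta$ and $r\in\Q$ such that $d_\Theta<\delta_\Theta$ holds in $F$, and $d_\Theta\leq\delta_\Theta$ implies $|\phi-r|<\epsilon$ in all models. Take $r$ within $\epsilon/2$ of the value of $\phi$ in $F$, and exhaust $F\cap\bar\Q$ by increasing finite sets $A_m$. We can choose data $\Theta_m$, with fields $L_m$ increasing to $\bar\Q$, such that $d_{\Theta_m}<\delta_{\Theta_m}$ holds in $F$, and such that $d_{\Theta_m}\leq\delta_{\Theta_m}$ determines both characters on $\iota(A_m)$ to within $1/m$. Suppose that none of them works, and choose a counterexample for each $m$. The absolute part of a nonprincipal ultraproduct of these models is isomorphic to that of $F$, yet $|\phi-r|\geq\epsilon$ holds in it. This contradicts Fact \ref{factludwig}(2), and the claim follows.

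By compactness there are finitely many pairs $(\Theta_i,r_i)$ such that $\PP$ implies
\[\min_i\,(d_{\Theta_i}-\delta_{\Theta_i})<0\qquad\text{and, for each $i$,}\qquad\min\big(\delta_{\Theta_i}-d_{\Theta_i},\,|\phi-r_i|-\epsilon\big)<0.\]
These are strict inequalities, so a search finds such a family. Every value of $\phi$ is then within $\epsilon$ of some $r_i$. Every $r_i$ is within $\epsilon$ of a value of $\phi$, since $d_{\Theta_i}=0$ is consistent.
\end{proof}

\section{Limit theory}\label{sectionlimit}
We first isolate the statement about primes that is needed.

\begin{definition}
A number field $K$ has property $(\star)$ if the following holds. Let $L/\Q$ be a finite Galois extension and $\sigma\in\Gal(L/\Q)$ an element with fixed field $K$. Let $\alpha_1,\dots,\alpha_k\in K$ be such that $1,\alpha_1,\dots,\alpha_k$ are linearly independent over $\Q$, and let $U\subseteq\T^k$ be open and non-empty. Then there are infinitely many primes $\fp$ of $K$ of degree one with
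\[(\fp,L/K)=\sigma\qquad\text{and}\qquad(\Psi_\fp(\alpha_1),\dots,\Psi_\fp(\alpha_k))\in U.\]
\end{definition}

No corresponding hypothesis is needed for the multiplicative character. The next lemma plays the role that the Erd\H{o}s--Tur\'an--Koksma inequality has in \cite{Ludwig}.

\begin{lemma}\label{lemmamultiplicative}
Let $A$ be a finite subset of $K^\times$, let $\chi$ be a character of $K^\times$, and let $m\geq1$. For every prime $\fp$ of degree one and sufficiently large norm $p$, there is a character $\chi_p$ of $\F_p^\times$ of order at least $m$ with $|\chi_p(a\bmod\fp)-\chi(a)|<1/m$ for all $a\in A$.
\end{lemma}
\begin{proof}
Choose a rational prime $\gamma$ with $\langle\gamma\rangle\cap\langle A\rangle=1$, and put $B=\langle A\rangle\times\langle\gamma\rangle$. Let $V$ be the set of characters $\omega$ of $B$ such that $|\omega(a)-\chi(a)|<1/m$ for $a\in A$, and $\omega(\gamma)^j\neq1$ for $1\leq j<m$. It is a non-empty open subset of the compact dual group $\hat B$.

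For large $p$, the characters of $B$ that factor through reduction modulo $\fp$ form a finite subgroup of $\hat B$. The Fourier coefficient at $b\in B$ of its Haar probability measure is $1$ if $b\equiv1\pmod\fp$, and $0$ otherwise. Each $b\neq1$ is congruent to $1$ modulo only finitely many primes. So these measures converge weakly to Haar measure on $\hat B$, and the subgroup meets $V$ once $p$ is large. Extend a character in the intersection from the image of $B$ to $\F_p^\times$.
\end{proof}

\begin{theorem}\label{theoremcriterion}
If every number field has property $(\star)$, then $\PP$ is the standard limit theory.
\end{theorem}
\begin{proof}
By Lemma \ref{lemmaultraproduct}, Lemma \ref{lemmatriples} and Fact \ref{factludwig}(2), it is enough to realise each standard triple $(\sigma,\psi,\chi)$ as the absolute part of an ultraproduct of the required kind.

Exhaust $\Fix(\sigma)$ by increasing finite sets $A_m$ containing $1$. The additive group generated by $A_m$ meets $\Q$ in some $\frac1N\Z$, with torsion-free quotient. So it has the form $\frac1N\Z\oplus\Z\alpha_1\oplus\dots\oplus\Z\alpha_k$, where $1,\alpha_1,\dots,\alpha_k$ are linearly independent. Choose finite Galois extensions $L_m\supseteq A_m\cup\mu_N$ increasing to $\bar\Q$, and let $K_m=L_m\cap\Fix(\sigma)$.

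Let $\fp$ be a prime of $K_m$ of degree one and large norm $p$, with Artin symbol $\sigma|_{L_m}$. Then $\sigma|_{L_m}$ is also the Frobenius element over $\Q$ of any prime above $\fp$. Hence $p\equiv\cyc(\sigma)\pmod N$, and Lemma \ref{lemmareciprocity} gives $\Psi_\fp(1/N)=\psi(1/N)+O(1/p)$. By $(\star)$ we can find such a prime $\fp_m$, of arbitrarily large norm $p_m$, with $|\Psi_{\fp_m}-\psi|<1/m$ on $A_m$. By Lemma \ref{lemmamultiplicative} there is then a character $\chi_{p_m}$ of order at least $m$ that is within $1/m$ of $\chi$ on $A_m\setminus\{0\}$. We take the $p_m$ increasing.

Let $\mathcal U$ be a nonprincipal ultrafilter. Reduction modulo primes of $L_m$ above $\fp_m$ defines an embedding $\iota:\bar\Q\to\prod_{\mathcal U}\bar\F_{p_m}$ that carries $\sigma$ to the ultraproduct of the Frobenius maps. So $\iota$ maps $\Fix(\sigma)$ onto the field of algebraic numbers in $\prod_{\mathcal U}\F_{p_m}$. By construction it preserves both characters, and the multiplicative character of the ultraproduct has infinite order.
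\end{proof}

\begin{theorem}\label{theoremjoint}
If Conjecture \ref{conjbou} holds for polynomials of degree $n$, then every number field of degree $n$ has property $(\star)$.
\end{theorem}
\begin{proof}
For $n=1$ this is Fact \ref{factartin}. Let $n\geq2$, and let $K,L,\sigma,\alpha_j,U$ be given. Choose $\theta\in\OK$ generating $K$, and $D\geq1$ such that
\[\alpha_j=\sum_{i=0}^{n-1}a_{ji}\,\theta^i/D\qquad\text{with }a_{ji}\in\Z.\]
Let $M$ be a positive integer divisible by $D$, by $n!$, by the discriminant of $\theta$, and by the integer $M_0$ of Fact \ref{factartin}. Choose a prime $\fc$ of $K$ of degree one, with norm $c\nmid M$ and $(\fc,L/K)=\sigma^{-1}$.

\textit{Step 1: the target.} The matrix $(a_{ji})_{1\leq j\leq k,\,1\leq i\leq n-1}$ has rank $k$. Hence the continuous map
\[(\R/\Z)^{n-1}\to\T^k,\qquad(u_i)_i\mapsto\Big(e\Big(-a_{j0}c/D+\sum_{i\geq1}a_{ji}u_i\Big)\Big)_j\]
is onto. The preimage of $U$ thus contains all points within $\epsilon$, in each coordinate, of some point $(v_i)_i$. Choose a prime $q>\max(n,1/\epsilon)$ not dividing $Mc$, and put
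\[y=Mq^2,\qquad H(x)=N_{K/\Q}(x-\theta y).\]
The polynomial $H$ is monic and irreducible of degree $n$, and $H(x)\equiv x^n\pmod y$ coefficientwise.

\textit{Step 2: the progression.} As $c$ divides neither $y$ nor the discriminant of $\theta$, the polynomial $H$ is separable modulo $c$. So there is $x_c$ with $x_c\equiv\theta y\pmod\fc$ and $c^2\nmid H(x_c)$. Let $x_q\equiv1\pmod q$ be an integer, to be chosen in Step 4. Let $x_0$ satisfy
\[x_0\equiv1\pmod{M^n},\qquad x_0\equiv x_c\pmod{c^2},\qquad x_0\equiv x_q\pmod{q^{2n-2}}.\]
Put $R=M^nc^2q^{2n-2}$ and $P(t)=H(x_0+Rt)/c$. Then $P\in\Z[t]$ is irreducible over $\Q$ with positive leading coefficient.

No prime divides all values of $P$. A prime dividing $Mq$ divides none of them, since $H(x_0+Rt)\equiv1$ modulo that prime. The prime $c$ divides none of them, by the choice of $x_c$. Any other prime $\ell$ exceeds $n$, and $P$ has degree $n$ modulo $\ell$, so it has fewer than $\ell$ roots. By Conjecture \ref{conjbou}, $p=P(t)$ is prime for arbitrarily large $t$.

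For such $t$ let $x=x_0+Rt$. The integral ideal $\fp=(x-\theta y)\fc^{-1}$ has norm $p$, so it is a prime of degree one. The element $x-\theta y$ lies in $1+M\OK$, and it is totally positive when $t$ is large. Fact \ref{factartin} gives $(\fp,L/K)=\sigma$.

\textit{Step 3: the values of the character.} We have $\theta\equiv x/y\pmod\fp$, and $p\sim x^n/c$ as $t\to\infty$. For $0\leq i\leq n-1$, Lemma \ref{lemmareciprocity} gives
\[\Psi_\fp(\theta^i/D)=e\Big(-\frac{x^i\bar p}{Dy^i}+\frac{x^i}{Dy^ip}\Big)=e\Big(-\frac{cx^i\overline{H(x)}}{DM^iq^{2i}}+o(1)\Big).\]
For $i=0$ this is $e(-c/D+o(1))$. For $i\geq1$ we split the denominator into the coprime factors $DM^i$ and $q^{2i}$. The first one divides $M^n$, and $x\equiv1\pmod{M^n}$. Therefore $\Psi_\fp(\theta^i/D)=e(u_i(x_q)+o(1))$, where
\[u_i(x_q)=\gamma_i+\frac{w_iR_i(x_q)}{q^{2i}}\in\R/\Z,\qquad R_i(x)=\frac{x^i}{H(x)}\in\Z_q.\]
Here $\gamma_i\in\R/\Z$ and the integer $w_i$, which is prime to $q$, do not depend on $x_q$.

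\textit{Step 4: the choice of $x_q$.} For $x\equiv1\pmod q$ we have $R_i'(x)\equiv i-n\not\equiv0\pmod q$. Since $2(2i-1)\geq2i$, Taylor's formula gives, for $j\in\Z$,
\[u_i(x+jq^{2i-1})=u_i(x)+\frac{w_i(i-n)j}{q}.\]
On the other hand $u_{i'}(x+jq^{2i-1})=u_{i'}(x)$ for $i'<i$, because $u_{i'}(x)$ depends only on $x$ modulo $q^{2i'}$. Start from $x_q=1$, and for $i=1,\dots,n-1$ in turn add a suitable multiple of $q^{2i-1}$. This brings $u_i$ within $1/(2q)$ of $v_i$ without moving the earlier coordinates.

With this choice of $x_q$, Step 1 shows that $(\Psi_\fp(\alpha_1),\dots,\Psi_\fp(\alpha_k))\in U$ for all large $t$ for which $P(t)$ is prime.
\end{proof}

\begin{corollary}\label{corollarylimit}
If Bouniakowsky's conjecture holds, then the standard limit theory is $\PP$. In particular it is decidable, and its completions are exactly those given by the standard triples.
\end{corollary}
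\begin{proof}
Combine Theorems \ref{theoremjoint}, \ref{theoremcriterion} and \ref{theoremdecidable} with Lemma \ref{lemmatriples}.
\end{proof}

\section{Limit points of roots}\label{sectionpoints}
From now on no conjecture is assumed. We fix an irreducible $f\in\Z[T]$ of degree $n\geq2$. We may take $f$ primitive, with leading coefficient $a>0$. Let $K$ be the field generated by one of its roots. For integers $q\geq1$ and $b$, put
\[H_{q,b}(t)=q^nf(t+b/q)\in\Z[t].\]
This polynomial is irreducible over $\Q$. In place of its prime values we use its large prime factors.

\begin{lemma}\label{lemmalargeprimes}
There is $C_0=C_0(f,q,b)>q$ such that, whenever $t\geq1$ and $p>C_0t$ is a prime dividing $H_{q,b}(t)$, we have $-b\bar p/q\in\Omega(f)$.
\end{lemma}
\begin{proof}
Otherwise there are counterexamples $(t_j,p_j)$ with $t_j/p_j\to0$, and we may assume that $p_j$ is constant modulo $q$. The class $\nu_j\equiv(qt_j+b)/q$ is a root of $f$ modulo $p_j$. By Lemma \ref{lemmareciprocity},
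\[\frac{\nu_j}{p_j}\equiv-\frac{b\bar p_j}{q}+\frac{qt_j+b}{qp_j}\pmod1.\]
The first term is constant and the second tends to $0$. So the first term lies in $\Omega(f)$, a contradiction.
\end{proof}

To learn something about the residues of the large prime factors, we need values whose remaining part $s(t)$ is short enough to be reached by a sieve.

\begin{lemma}\label{lemmasmallpart}
There is $\eta=\eta(n)\in(0,1)$ with the following property. Let $H\in\Z[T]$ be irreducible over $\Q$ of degree $n$, and let $C\geq1$. For all sufficiently large $X$, at least $\eta X$ integers $t\in(X,2X]$ satisfy $s(t)\leq X^{1-\eta}$.
\end{lemma}
\begin{proof}
Put $u(t)=\log s(t)/\log X\geq0$, and let all sums run over $X<t\leq2X$. Fact \ref{factchebyshev} says that $\sum(u(t)-1)=o(X)$. Fact \ref{factlee} gives $\sum\max(u(t)-1,0)\geq c_n\delta_nX$. Subtracting, we get
\[\sum\max(1-u(t),0)\geq(c_n\delta_n-o(1))X.\]
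Each term on the left is at most $1$, and it is at most $\eta$ unless $u(t)\leq1-\eta$. So $\eta=\min(c_n\delta_n,1)/3$ works.
\end{proof}

The next lemma shows that these short parts cannot be confined to few residue classes. The point is that the implied constant does not depend on $q$.

\begin{lemma}\label{lemmaresidues}
Let $q$ be a prime that does not divide $a$ and is unramified in $K$. Let $H=H_{q,1}$, let $C\geq1$, and let $E\subseteq(\Z/q\Z)^\times$. Then
\[\limsup_{X\to\infty}\frac1X\,\#\{X<t\leq2X:\ s(t)\leq X^{1-\eta},\ s(t)\bmod q\in E\}\ll_f\frac{|E|}{q}.\]
\end{lemma}
\begin{proof}
Write $\rho=\rho_H$. As $H\equiv a\pmod q$, we have $\rho(q)=0$. For $p\neq q$ the substitution $t\mapsto t+1/q$ shows that $\rho(p^j)=\rho_f(p^j)$. In particular $\rho(p)\leq n$, and $\rho(p^j)\ll_f1$.

Let $z=X^{\eta/2}$ and fix $s\leq X^{1-\eta}$. If $s(t)=s$, then $t$ lies in one of $\rho(s)$ classes modulo $s$, and $H(t)$ has no prime factor $p\leq z$ with $p\nmid s$. Each class is a progression of length $X/s\geq z^2$. We apply Fact \ref{factsieve} to it, using only the primes $p>2n$, and obtain
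\[\#\{t:s(t)=s\}\ll_n\frac{X}{s}\,\rho(s)\prod_{\substack{2n<p\leq z\\p\nmid s}}\Big(1-\frac{\rho(p)}p\Big)\ll_f\frac{X}{\log X}\cdot\frac{g(s)}{s},\]
where
\[g(s)=\rho(s)\prod_{\substack{p\mid s\\p>2n}}\Big(1-\frac{\rho(p)}p\Big)^{-1}.\]
In the last inequality we used Fact \ref{factchebyshev} for $f$. The missing factor at $q$ changes the product by a factor of at most $2$.

For a Dirichlet character $\lambda$ modulo $q$ and real $w\in(1,2]$, let $\mathcal D(w,\lambda)=\sum_sg(s)\lambda(s)s^{-w}$. The function $g$ is multiplicative, with $g(p^j)\ll_f1$, and $g(p)=\rho_f(p)+O_f(1/p)$ for $p\neq q$. Apart from finitely many $p$ depending only on $f$, the number $\rho_f(p)$ counts the primes of $K$ of degree one above $p$. Comparing Euler products, we get
\[|\mathcal D(w,\lambda)|\ll_f\exp\Big(\mathrm{Re}\sum_p\frac{\rho_f(p)\lambda(p)}{p^w}\Big)\ll_f|L_K(w,\lambda\circ N_{K/\Q})|.\]
For the principal character this is $\ll_f1/(w-1)$. Since $q$ is unramified in $K$, we have $K\cap\Q(\mu_q)=\Q$. So if $\lambda$ is not principal, neither is the Hecke character $\lambda\circ N_{K/\Q}$, and its $L$-function is bounded on $[1,2]$.

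Take $w=1+1/\log X$. Then $1/s\leq3s^{-w}$ for $s\leq X$, and orthogonality of characters gives
\[\sum_{\substack{s\leq X\\s\bmod q\,\in E}}\frac{g(s)}s\ll_f|E|\Big(\frac{\log X}{q-1}+O_{f,q}(1)\Big).\]
Multiply by $1/\log X$ and let $X\to\infty$.
\end{proof}

\begin{theorem}\label{theoremlimitpoints}
Let $f\in\Z[T]$ be irreducible of degree $n\geq2$.
\begin{enumerate}[(1)]
\item For every $q\geq1$, the set $\Omega(f)$ contains a fraction of exact denominator $q$. If $\mu_q\subseteq K$, it contains all multiples of $1/q$.
\item There is $c_f>0$ such that, for every prime $q$, the set $\Omega(f)$ contains at least $c_fq^{1/(n-1)}$ fractions of exact denominator $q$.
\item The lower box dimension of $\Omega(f)$ is at least $\frac n{2n-2}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $H=H_{q,b}$ and $C\geq2C_0$. For $t\in(X,2X]$ we have $\log H(t)\sim n\log X$, whereas $\log s(t)$ has average $(1+o(1))\log X$ by Fact \ref{factchebyshev}. So for large $X$ some $H(t)$ has a prime factor $p>CX\geq C_0t$, and $-b\bar p/q\in\Omega(f)$ by Lemma \ref{lemmalargeprimes}. Taking $b=1$ gives the first assertion. If $\mu_q\subseteq K$, then every large prime modulo which $f$ has a root is congruent to $1$ modulo $q$. Letting $b$ vary gives the second assertion.

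(2) Let $S=\{k\in(\Z/q\Z)^\times:k/q\in\Omega(f)\}$. It is non-empty by (1), so we may discard finitely many $q$ and assume that $q$ is as in Lemma \ref{lemmaresidues}. Let $H=H_{q,1}$. Choose $C\geq2C_0$ so large that $0<H(t)<(CX)^n$ for all large $X$ and all $t\in(X,2X]$. Then
\[H(t)=s(t)\,p_1\cdots p_r,\qquad p_i>CX,\qquad0\leq r\leq n-1.\]
By Lemma \ref{lemmalargeprimes}, each $k_i=-p_i^{-1}\bmod q$ lies in $S$. As $H(t)\equiv a\pmod q$, it follows that $s(t)$ modulo $q$ always lies in the set
\[E=\{(-1)^ra\,k_1\cdots k_r:\ 0\leq r\leq n-1,\ k_i\in S\}.\]
Lemmas \ref{lemmasmallpart} and \ref{lemmaresidues} now give $\eta\ll_f|E|/q$. Since $|E|\leq n|S|^{n-1}$, we conclude that $|S|\gg_fq^{1/(n-1)}$.

(3) By (2), the primes $q\in(Q/2,Q]$ together provide $\gg_fQ^{n/(n-1)}/\log Q$ distinct points of $\Omega(f)$. Any two of them are at distance at least $Q^{-2}$.
\end{proof}

In the following corollary, density in $\OK^k$ is measured in growing boxes with respect to a fixed $\Z$-basis. The argument is a variant of the second moment proof of Glasner's theorem on dilations of infinite subsets of the circle \cite{Glasner,AP}.

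\begin{corollary}\label{corollarytypical}
Let $K\neq\Q$ be a number field and $U\subseteq\T^k$ a non-empty open set. For a set of $(\alpha_1,\dots,\alpha_k)\in\OK^k$ of density one, there are infinitely many primes $\fp$ of degree one with $(\Psi_\fp(\alpha_1),\dots,\Psi_\fp(\alpha_k))\in U$.
\end{corollary}
\begin{proof}
Choose a real trigonometric polynomial $\varphi$ on $\T^k$ that has mean $1$ and is negative outside $U$. Let $d$ bound its degree in each variable. Let $\theta\in\OK$ generate $K$, and let $q_1,\dots,q_m$ be distinct primes greater than $d$.

For large $p$, the roots modulo $p$ of the minimal polynomial of $\theta$ correspond to the primes of degree one above $p$. By Theorem \ref{theoremlimitpoints}(1) and the compactness of $\mathrm{Hom}(\OK,S^1)$, there are characters $\omega_1,\dots,\omega_m$ of $\OK$ such that $\omega_i(\theta)$ has order $q_i$, and each $\omega_i$ is a limit of characters $\Psi_\fp$ along a sequence of primes of norm tending to infinity. Put
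\[Y_i=\varphi(\omega_i(\alpha_1),\dots,\omega_i(\alpha_k)).\]
Let $i\neq j$ and $|u|,|v|\leq d$. Evaluating at $\theta$ shows that $\omega_i^u\omega_j^v$ is trivial only if $u=v=0$. A non-trivial character of $\OK^k$ has average tending to $0$ over growing boxes. Expanding $\varphi$, we see that the averages of $Y_i$ and of $Y_iY_j$ tend to $1$. So the limit superior of the average of $(\frac1m\sum_iY_i-1)^2$ is at most $\|\varphi-1\|_\infty^2/m$.

If the conclusion fails for a tuple, then none of the points $(\omega_i(\alpha_1),\dots,\omega_i(\alpha_k))$ lies in the open set $U$, so all $Y_i$ are negative. These tuples thus have upper density at most $\|\varphi-1\|_\infty^2/m$, and $m$ is arbitrary.
\end{proof}

When $K/\Q$ is Galois, the primes in Corollary \ref{corollarytypical} lie over completely split primes. The corollary then proves the case $L=K$ of property $(\star)$, for each $U$, for almost all tuples.

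\section{Further remarks}\label{sectionremarks}

\textbf{The purely additive case.} One may delete $\chi$ throughout Sections \ref{sectionaxioms} and \ref{sectionlimit}, replacing Fact \ref{factludwig} by its additive counterpart in \cite{Hrushovski}. Under Bouniakowsky's conjecture, the asymptotic theory of the structures $(\F_p,\Psi_p)$ is therefore decidable, and is axiomatised by $\mathrm{PF}^+$ together with the axioms $(\mathrm{SP}_N)$.\\

\textbf{Cyclotomic polynomials.} By Theorem \ref{theoremlimitpoints}(1), for $N\geq3$ the normalised roots modulo primes of the $N$-th cyclotomic polynomial accumulate at every multiple of $1/N$. So their limit set meets every arc of length greater than $1/N$.\\

\textbf{What remains open.} The proof of Theorem \ref{theoremlimitpoints} sees the residues modulo $q$ of the large prime factors $p_1,\dots,p_r$ only through their product. When $r\geq2$, the product can be spread over all classes although each factor avoids a given set of positive density. This is the source of the exponent $1/(n-1)$, and it is why the argument does not give $\Omega(f)=\R/\Z$. It does not even show that $\Omega(f)$ is uncountable. Two further parts of $(\star)$ are also out of its reach. Prescribing the Frobenius element again requires information on a single factor. Prescribing the character at $\theta,\dots,\theta^{n-1}$ simultaneously, as in Step 3 of Theorem \ref{theoremjoint}, requires a prime factor larger than $x^{n-1}$. Bouniakowsky's conjecture is used exactly to supply values with a single large prime factor and a known cofactor.

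\begin{thebibliography}{99}
\bibitem{AP} N.~Alon and Y.~Peres. Uniform dilations. \textit{Geom. Funct. Anal.}, 2:1--28, 1992.
\bibitem{Ax} J.~Ax. The elementary theory of finite fields. \textit{Ann. of Math.}, 88:239--271, 1968.
\bibitem{BP} I.~Ben~Yaacov and A.~P.~Pedersen. A proof of completeness for continuous first-order logic. \textit{J. Symbolic Logic}, 75:168--190, 2010.
\bibitem{DFI} W.~Duke, J.~B.~Friedlander and H.~Iwaniec. Equidistribution of roots of a quadratic congruence to prime moduli. \textit{Ann. of Math.}, 141:423--441, 1995.
\bibitem{Foo} T.~Foo. The Bouniakowsky conjecture and the density of polynomial roots to prime moduli. \textit{Acta Arith.}, 144:1--4, 2010.
\bibitem{Glasner} S.~Glasner. Almost periodic sets and measures on the torus. \textit{Israel J. Math.}, 32:161--172, 1979.
\bibitem{HR} H.~Halberstam and H.-E.~Richert. \textit{Sieve Methods}. Academic Press, 1974.
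\bibitem{Hooley} C.~Hooley. On the distribution of the roots of polynomial congruences. \textit{Mathematika}, 11:39--49, 1964.
\bibitem{Hrushovski} E.~Hrushovski. Ax's theorem with an additive character. \textit{EMS Surv. Math. Sci.}, 8:179--216, 2021. arXiv:1911.01096.
\bibitem{Hu} X.~Hu. Large prime factors of irreducible polynomial values. Preprint, 2026.
\bibitem{Kitaoka} Y.~Kitaoka. Conjectures on the distribution of roots modulo a prime of a polynomial. arXiv:1905.02364, 2019.
\bibitem{Kowalski} E.~Kowalski. Exponential sums over definable subsets of finite fields. \textit{Israel J. Math.}, 160:219--251, 2007.
\bibitem{KS} E.~Kowalski and K.~Soundararajan. Equidistribution from the Chinese Remainder Theorem. \textit{Adv. Math.}, 385:107776, 2021.
\bibitem{Lee} Y.~Lee. Explicit bounds for large prime factors of values of irreducible polynomials. arXiv:2612.42998.
\bibitem{Ludwig} S.~M.~Ludwig. Pseudofinite fields with additive and multiplicative character. arXiv:2511.20243, 2025.
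\bibitem{Masser} D.~W.~Masser. Linear relations on algebraic groups. In \textit{New Advances in Transcendence Theory}, pages 248--262. Cambridge University Press, 1988.
\bibitem{Nagell} T.~Nagell. G\'en\'eralisation d'un th\'eor\`eme de Tchebycheff. \textit{J. Math. Pures Appl.} (8), 4:343--356, 1921.
\bibitem{Neukirch} J.~Neukirch. \textit{Algebraic Number Theory}. Springer, 1999.
\bibitem{Toth} \'A.~T\'oth. Roots of quadratic congruences. \textit{Int. Math. Res. Not.}, 2000(14):719--739, 2000.
\end{thebibliography}
\end{document}
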